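# An exact law of state variable participation in the steady states of a capacitor run induction motor

Claude

*Autonomous unpublished manuscript*

**Abstract—The paper determines how each state variable takes part in the long term motion of a single phase capacitor run induction motor. Chakrabarty and Kar found numerically that bifurcation diagrams drawn from the peaks of different variables show different periodicities, and concluded that one variable cannot reveal the dynamics. For their model it is proved here that any one variable does reveal it. Each of the five electrical variables determines the whole steady state, periodic or chaotic, together with the supply voltage and the load torque. The speed does the same up to a reversal of polarity. The result holds at every voltage, frequency and nonnegative load, provided that the machine constants satisfy three explicit inequalities, as those of the nominal machine do. Hence all electrical variables of a limit cycle have the same minimal period, and the speed has that period or exactly half of it. Thirteen samples of one variable per supply cycle reproduce the whole attractor. The proof compares the singularities of two steady states in complex time.**

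## I. Introduction

The capacitor run motor is a common drive for fans, pumps and compressors. It has a main winding and an auxiliary winding with a series capacitor, both fed from one sinusoidal source. Its d-q model is a nonlinear forced system with six state variables.

Such a system can settle on a cycle with the supply period, on a subharmonic cycle or on a chaotic motion. In practice these are told apart by recording one variable. This is justified only if that variable misses nothing. For instance, it must not keep the supply period while the rest of the machine doubles it.

Bifurcations of induction motor drives were studied by Kuroe and Hayashi [2], and chaos in a single phase fan motor by Gao, Chau and Ye [3]. Chakrabarty and Kar [1] simulated the capacitor run motor. They reported that the speed oscillates at twice the frequency of the other variables, and that counting peaks assigns different periodicities to different variables. They concluded that all the variables have to be watched.

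The recovery of a state from one signal has a general theory. The embedding theorems of Takens [4] and, for forced systems, Stark [5] apply to generic systems and outputs. They do not decide the question for a given coordinate of a given model, and symmetry can make a coordinate fail [6]. Sontag [7] showed that finitely many samples separate all states that the full output separates, which leaves open which states those are. For machines, local observability conditions are known when all stator currents and voltages are measured [8], and there are observers for the single phase motor [9]. Ibarra-Rojas, Moreno and Espinosa-Pérez [10] showed that the polyphase motor has indistinguishable trajectories even with all these measurements. We know of no global result for the capacitor run motor from one signal.

This paper proves such a result for each of the six variables. Several tools are borrowed. The logarithmic series at complex singularities follow work on the Lorenz system [11], [12], and collecting their leading logarithms is an idea of Levine and Tabor [13]. The rescaling in Lemma 1 is in the spirit of [14], [15]. The half-wave symmetry of forced systems is classical [16]. What is new is that every steady state of the motor has such a singularity, and that one variable near it fixes all the others.

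## II. Mathematical model of the system

Write $a=\lambda_{ds}$, $b=\lambda_{qs}$, $i_d=i_{ds}$, $i_q=i_{qs}$, $v=V_c$ and $\omega=\omega_r$. These six quantities form the state $\mathbf x$, and the first five are called electrical. The supply is $u=V\sin(\Omega t+\theta)$ with $V>0$ and period $T=2\pi/\Omega$. Throughout, $j=\sqrt{-1}$. The model of [1] is

$$\dot a=\omega b-R_{ds}i_d+u-v, \tag{1}$$

$$\dot b=-\omega a-R_{qs}i_q+u, \tag{2}$$

$$C\dot v=i_d, \tag{3}$$

$$J\dot\omega=\tfrac P2(ai_q-bi_d)-T_l-B_m\omega, \tag{4}$$

together with the equations of the short circuited rotor. For the d axis put

$$\sigma_d=L_{ds}-\frac{L_{md}^2}{L_{dr}},\quad \alpha_d=\frac{R_{dr}}{L_{dr}},\quad \beta_d=\frac{\alpha_dL_{ds}}{\sigma_d},\quad \gamma_d=\beta_d-\alpha_d,\quad r_d=\frac{R_{ds}}{\sigma_d},\quad p_d=\frac{P}{2J\sigma_d},$$

and define the q axis constants in the same way. The quantities $\varphi=a-\sigma_di_d$ and $\psi=b-\sigma_qi_q$ are proportional to the rotor fluxes, and the rotor equations read

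$$\dot\varphi=\gamma_da-\beta_d\varphi,\qquad \dot\psi=\gamma_qb-\beta_q\psi. \tag{5}$$

This system is equations (1)–(12) of [1]. In equations (13), (15) and (16) of that paper, $\lambda_{qr}$ is a misprint for $\lambda_{qs}$.

All resistances and inductances, and $\sigma_d,\sigma_q,C,J,B_m,P$, are positive, and $T_l\ge0$. With $\kappa=p_q-p_d$, $\mu=B_m/J$ and $\ell=T_l/J$, equation (4) becomes

$$\dot\omega=\kappa ab+p_d\varphi b-p_qa\psi-\mu\omega-\ell. \tag{6}$$

Let $S$ reverse the signs of the electrical variables and keep $\omega$. If $\mathbf x$ is a solution for the supply $u$, then $S\mathbf x$ is a solution for $-u$.

Three more constants are needed:

$$g_d=\frac{p_d\gamma_d}{\kappa}=\frac{\sigma_q\gamma_d}{\sigma_d-\sigma_q},\qquad g_q=-\frac{p_q\gamma_q}{\kappa}=-\frac{\sigma_d\gamma_q}{\sigma_d-\sigma_q},$$

$$\Gamma=(r_d-r_q)(g_d+g_q)+r_d\gamma_d-r_q\gamma_q-\frac1{C\sigma_d}.$$

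The standing assumption on the machine is

$$\sigma_d\ne\sigma_q,\qquad \sigma_q(\alpha_d+\beta_q)\ne\sigma_d(\alpha_q+\beta_d),\qquad \Gamma\neq0. \tag{H}$$

It does not involve $V$, $\Omega$, $T_l$, $J$ or $B_m$. Its last part excludes at most one value of $C$.

## III. Dynamics of the system

The nominal machine of [1] has $R_{ds}=9.5\ \Omega$, $R_{qs}=4.5\ \Omega$, $R_{dr}=R_{qr}=20\ \Omega$, $L_{md}=235.6$ mH, $L_{mq}=120$ mH, $L_{dr}=L_{qr}=482$ mH and $C=211.5\ \mu$F. The listed stator inductances, 21.1 mH and 11.7 mH, are read here as leakage inductances, since otherwise $\sigma_d$ and $\sigma_q$ would be negative.

Then $\sigma_d\approx141.5$ mH and $\sigma_q\approx101.8$ mH. The two sides of the second inequality in (H) are about $9.7\ \Omega$ and $16.5\ \Omega$, and $\Gamma\approx-3.1\times10^4\ \mathrm s^{-2}$. So (H) holds throughout the voltage, load and frequency sweeps of [1].

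### A. Steady states

A *steady state* is a real solution that is bounded on the whole time axis. Every limit cycle is one, and so is every trajectory on a chaotic attractor. Below, $K$ and $c$ denote positive constants that may change from line to line.

**Proposition 1.** *Every real solution exists for all real $t$. One bounded set eventually absorbs every bounded set of initial states.*

*Proof.* The stored energy

$$E=\frac12\Big(\sigma_di_d^2+\frac{\varphi^2}{L_{ds}-\sigma_d}+\sigma_qi_q^2+\frac{\psi^2}{L_{qs}-\sigma_q}+Cv^2\Big)+\frac{J\omega^2}P$$

satisfies

$$\dot E=u(i_d+i_q)-R_{ds}i_d^2-R_{qs}i_q^2-\frac{\dot\varphi^2}{\gamma_d\sigma_d}-\frac{\dot\psi^2}{\gamma_q\sigma_q}-\frac2P(B_m\omega^2+T_l\omega).$$

With $Q=a^2+b^2+\omega^2+\varphi^2+\psi^2$ this gives $-K(1+E)\le\dot E\le K-cQ$, and hence global existence.

Let $I=\int_t^{t+1}Q$. Integrating (1) against a smooth bump of unit mass in $(t,t+1)$ bounds a weighted mean of $v$ by $K(1+I)$. By (3), $|v|\le K(1+I)$ on the whole interval. At some point of the interval $Q\le I$, and there $E\le K(1+I)^2$.

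If $I$ exceeds a fixed constant, then $E(t+1)\le E(t)-1$. Otherwise the last bound and $\dot E\le K$ bound $E(t+1)$ by a constant. Thus $E(t+1)\le\max\{E(t)-1,K\}$, which proves the claim. ∎

The Poincaré map over one supply period therefore has a compact global attractor $\mathcal A$. It consists of the values at $t=0$ of all steady states [17].

**Theorem 1.** *Assume (H). Let $\mathbf x$ and $\tilde{\mathbf x}$ be steady states of the same machine, with loads $T_l,\tilde T_l$ and supplies $u,\tilde u$ of the same frequency. The amplitudes and phases of the supplies may differ. Suppose that one of the six state variables takes the same values in both on some time interval. Then $\tilde T_l=T_l$, and the following hold.*

1. *If the variable is electrical, then $(\tilde{\mathbf x},\tilde u)=(\mathbf x,u)$.*
2. *If it is the speed, then $(\tilde{\mathbf x},\tilde u)$ is $(\mathbf x,u)$ or $(S\mathbf x,-u)$.*

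The proof occupies Subsections B to D.

### B. Every steady state has a complex singularity

Along a steady state, the vector $\mathbf X=(a,b,\omega,\varphi,\psi,v,u,\dot u)$ solves an autonomous system with a quadratic right side. Let $\rho_*$ be the radius of convergence of its Taylor series at $t=0$, and let $\|\cdot\|$ be the maximum norm.

**Lemma 1.** *Either $\mathbf X$ is entire of exponential type, or $\rho_*<\infty$ and $\|\mathbf X(t)\|\le K/(\rho_*-|t|)$ for $|t|<\rho_*$.*

*Proof.* The function $M(\rho)=\max_{|t|\le\rho}\|\mathbf X(t)\|$ tends to infinity as $\rho\to\rho_*$. For finite $\rho_*$ this holds because a bounded solution could be continued, and for infinite $\rho_*$ because $u$ is unbounded. For large $n$, let $\rho_n$ be the first radius with $M(\rho_n)=2^n$. Put $\delta_n=\rho_{n+1}-\rho_n$.

We claim that for some $\epsilon>0$ there is no pair $(n,\delta)$ with

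$$\delta\le\epsilon,\qquad 2^n\delta\ge1/\epsilon,\qquad \delta_{n-1}/2\le\delta\le\delta_n. \tag{7}$$

Otherwise there is a sequence of pairs satisfying the last condition, with $\delta\to0$ and $2^n\delta\to\infty$. Choose $t_n=\rho_ne^{j\vartheta}$ with $\|\mathbf X(t_n)\|=2^n$, and put

$$\hat{\mathbf X}(z)=2^{-n}\mathbf X(t_n+\delta e^{j\vartheta}z),\qquad |z+1|<2.$$

Then $\|\hat{\mathbf X}\|\le2$, $\|\hat{\mathbf X}(0)\|=1$ and $\|\hat{\mathbf X}(-2)\|\le1/2$. By Montel's theorem a subsequence converges locally uniformly, with its derivatives, to a nonconstant limit.

With $m=2^n\delta e^{j\vartheta}\to\infty$, the rescaled equations are

$$\hat a'=m\hat\omega\hat b+O(\delta),\qquad \hat b'=-m\hat\omega\hat a+O(\delta),\qquad \hat\omega'=m(\kappa\hat a\hat b+p_d\hat\varphi\hat b-p_q\hat a\hat\psi)+O(\delta).$$

The other five derivatives are $O(\delta)$, and so is $(\hat a^2+\hat b^2)'$. In the limit, therefore, those five components are constant, $\hat a^2+\hat b^2$ is constant, and $\kappa\hat a\hat b+p_d\hat\varphi\hat b-p_q\hat a\hat\psi=0$.

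Since $\kappa\ne0$, these two conics in the $(\hat a,\hat b)$ plane have no common component. So the limits of $\hat a$ and $\hat b$ are constant. It follows that $m\hat\omega\hat a\to0$ and $m\hat\omega\hat b\to0$, and hence

$$\hat\omega\hat\omega'=(m\hat\omega\hat b)(\kappa\hat a+p_d\hat\varphi)-p_q\hat\psi\,(m\hat\omega\hat a)+O(\delta)\to0 .$$

The whole limit is thus constant. This contradiction proves the claim.

If $\delta_k>\epsilon$ for all large $k$, then $\rho_*=\infty$ and $M(\rho)\le K2^{\rho/\epsilon}$. Otherwise choose $k$ with $\delta_k\le\epsilon$ and $2^{-k}\le\epsilon^2$, and put $K_0=\max\{2^k\delta_k,1/\epsilon\}$. If $n>k$ were the first index with $2^n\delta_n>K_0$, the pair $(n,2^{-n}K_0)$ would satisfy (7). So $\delta_n\le2^{-n}K_0$ for all $n\ge k$. Summing gives $\rho_*-\rho_n\le2^{1-n}K_0$, which is the stated bound. ∎

**Lemma 2.** *The first alternative of Lemma 1 does not occur.*

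*Proof.* Suppose that it does. By the Paley–Wiener–Schwartz theorem, each variable $f$ has a compactly supported Fourier transform $\mathcal Ff$. Let $\operatorname{top}f$ be the largest point of the support, with $\operatorname{top}0=-\infty$. A real nonzero $f$ has $\operatorname{top}f\ge0$, with equality only if it is constant. The Titchmarsh–Lions theorem [18, Theorem 4.3.3] says that convex hulls of compact supports add under convolution. Hence

$$\operatorname{top}(fg)=\operatorname{top}f+\operatorname{top}g.$$

By (5), $\mathcal Fi_d=H_d\,\mathcal Fa$ and $\mathcal Fi_q=H_q\,\mathcal Fb$, where

$$H_d(\nu)=\frac{\alpha_d+j\nu}{\sigma_d(\beta_d+j\nu)}$$

and $H_q$ is similar. For real $\nu\neq0$, both have $\operatorname{Re}H>0$ and $\nu\operatorname{Im}H>0$. Therefore

$$D_d=j\nu+\Big(R_{ds}+\frac1{j\nu C}\Big)H_d,\qquad D_q=j\nu+R_{qs}H_q$$

have positive real parts, and $\operatorname{Im}D_q(\Omega)>0$. Also $H_d(\nu)\ne H_q(\nu)$ for $\nu\ne0$. Indeed, after cross multiplication, the imaginary part of that equality would contradict the second inequality in (H).

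*Nonconstant speed.* Here $\operatorname{top}\omega>0$. By (2), $a$ and $b$ do not both vanish. Put $\nu_0=\max\{\operatorname{top}a,\operatorname{top}b\}$ and $e=a+b$. Subtracting (2) from (1) gives

$$\omega e=\dot a-\dot b+v+R_{ds}i_d-R_{qs}i_q, \tag{8}$$

so $\operatorname{top}e\le\nu_0-\operatorname{top}\omega$.

Suppose $e\ne0$. Then $0\le\operatorname{top}e<\nu_0=\operatorname{top}a$. Since $\mathcal F(i_d+i_q)=(H_d-H_q)\mathcal Fa+H_q\mathcal Fe$, we have $\operatorname{top}(i_d+i_q)=\nu_0$. Thus $ai_q-bi_d=a(i_d+i_q)-ei_d$ has top $2\nu_0$, and (4) gives $\operatorname{top}\omega\ge2\nu_0$. This forces $\operatorname{top}e<0$, which is impossible.

So $b=-a$, and (8) gives $(D_d+D_q)\mathcal Fa=0$ away from $\nu=0$. Hence $a$ is constant. Then $i_d$ is constant, and it is zero by (3). This gives $a=b=0$, a contradiction.

*Constant speed.* Away from $\nu=0$,

$$D_d\mathcal Fa-\omega\mathcal Fb=\mathcal Fu,\qquad \omega\mathcal Fa+D_q\mathcal Fb=\mathcal Fu.$$

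The determinant $D_dD_q+\omega^2$ is nonzero, because $D_d$ and $D_q$ have positive real parts. So $a$ and $b$ are constants plus sinusoids of frequency $\Omega$. Averaging (3) and then (2) shows that the constants are zero.

Let $a_1,b_1$ be the phasors. The torque is constant, so its double frequency part, which is proportional to $a_1b_1(H_q(\Omega)-H_d(\Omega))$, vanishes. If $a_1=0$, then $D_q(\Omega)=-\omega$ is real, which is false. If $b_1=0$, then $\omega=D_d(\Omega)$, so $\omega>0$, and the torque is zero. This contradicts (4), since $T_l+B_m\omega>0$. ∎

### C. Form of the singularity

Let $t_0$ be any singular point of $\mathbf X$ on the circle $|t|=\rho_*$. It is not real, because the solution is analytic along the real axis. Put $s=t-t_0$ and $\Lambda=\log s$. All limits and expansions are taken as $t\to t_0$ along the radius.

**Lemma 3.** *The vector $s(a,b,\omega)$ tends to a limit $(A,B,W)$ with*

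$$A^2=-1/\kappa,\qquad W^2=-1,\qquad B=WA,$$

*and $\varphi,\psi,v=O(|\Lambda|)$.*

*Proof.* Lemmas 1 and 2 give $\mathbf X=O(1/|s|)$. Integrating (3) and (5) gives the bound on $\varphi,\psi,v$.

A solution of a quadratic system with $\|\mathbf X(t)\|\le K_1$, where $K_1\ge1$, continues to a disc of radius $c/K_1$ about $t$. Since $t_0$ is singular, $\max\{|a|,|b|,|\omega|\}\ge c/|s|$ for small $s$.

The cubic terms $ab\omega$ cancel in the derivatives of $a^2+b^2$ and $\omega^2-\kappa a^2$. These derivatives are therefore $O(|\Lambda|/|s|^2)$, and both quantities are $o(|s|^{-2})$. Hence $|a|\ge c/|s|$. By continuity, $b/a\to W$ and $\omega/a\to W_1$, where $W^2=-1$ and $W_1^2=\kappa$. Equation (1) now gives $\frac d{dt}(1/a)\to-WW_1$. So $sa\to A=-1/(WW_1)$, $sb\to WA$ and $s\omega\to W_1A=W$. ∎

The signs are removed by the substitution

$$x=\frac aA,\quad y=\frac bB,\quad w=\frac\omega W,\quad F=\frac{p_d\varphi}{\kappa A},\quad G=-\frac{p_q\psi}{\kappa B},$$

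$$f_d=\frac{r_d\varphi-v+u}A,\quad f_q=\frac{r_q\psi+u}B,\quad f_m=-\frac\ell W .$$

The model becomes

$$\begin{aligned}
\dot x&=-yw-r_dx+f_d,\\
\dot y&=-xw-r_qy+f_q,\\
\dot w&=-xy-Fy-Gx-\mu w+f_m,
\end{aligned} \tag{9}$$

$$\begin{aligned}
\dot F&=g_dx-\beta_dF, & \dot f_d&=k_dx+l_dF+\dot u/A,\\
\dot G&=g_qy-\beta_qG, & \dot f_q&=k_qy+l_qG+\dot u/B.
\end{aligned} \tag{10}$$

Here $k_d=r_d\gamma_d-1/(C\sigma_d)$ and $k_q=r_q\gamma_q$. The constants $l_d,l_q$ depend only on the machine. Let $N$ be the $3\times3$ matrix with zeros on the diagonal and ones elsewhere. Its eigenvalues are $2,-1,-1$.

**Lemma 4.** *There are asymptotic expansions, with coefficients polynomial in $\Lambda$,*

$$x\sim\sum_{k\ge0}x_k(\Lambda)s^{k-1},\qquad F\sim\sum_{k\ge0}F_k(\Lambda)s^k,$$

*and likewise for $y,w$ and for $G,f_d,f_q$. They satisfy (9) and (10) term by term, and have the following properties.*

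1. *The polynomials $F_0,G_0,f_{d,0},f_{q,0}$ have degree at most one, with slopes $g_d,g_q,k_d,k_q$. For $k\ge1$, the polynomials $F_k,G_k,f_{d,k},f_{q,k}$ have degree at most $k$.*
2. *We have $x_0=y_0=w_0=1$. The polynomials $x_k,y_k,w_k$ have degree at most $k$, and their coefficients of $\Lambda^k$ depend only on the machine.*
3. *The coefficient of $\Lambda^2$ in $x_2-y_2$ is $\Gamma/2$.*

*Proof.* The vector $\mathbf e=(sx-1,sy-1,sw-1,sF,sG,sf_d,sf_q)$ tends to zero. It solves

$$s\dot{\mathbf e}=\mathsf M\mathbf e+\mathbf h(s,\mathbf e),$$

where $\mathbf h$ is analytic and $O(|s|+\|\mathbf e\|^2)$. The matrix $\mathsf M$ is block triangular with diagonal blocks $I-N$ and $I$, so its eigenvalues are $-1$, $1$ and $2$.

Use $-\log|s|$ as time and adjoin $|s|$ as a variable. The trajectory then converges to a hyperbolic equilibrium whose slowest stable rate is one. Hence $\mathbf e=O(|s|^\chi)$ for every $\chi<1$.

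Suppose that $\mathbf e$ has an expansion through $s^n$ with error $O(|s|^{n+\chi})$ for every $\chi<1$. Then $\mathbf h$ has one through $s^{n+1}$ with error $O(|s|^{n+1+\chi})$. Variation of constants gives the same for $\mathbf e$. The homogeneous solution $s^{-1}$ is absent because $\mathbf e\to0$. Induction gives the expansions. The derivatives also have expansions, by the equations, and integrating these justifies termwise substitution.

The $s^{-1}$ terms of (10) give the four slopes. Put $h=(F_0+G_0)/2$, which has slope $(g_d+g_q)/2$, and write $\partial=d/d\Lambda$. The $s^{-1}$ terms of (9) are

$$\partial x_1+y_1+w_1=-r_d,\qquad \partial y_1+x_1+w_1=-r_q,\qquad \partial w_1+x_1+y_1=-2h-\mu.$$

As $N$ is invertible, there is only one polynomial solution. It is $x_1=-h+c_x$, $y_1=-h+c_y$, $w_1=h+c_w$, with machine constants $c_x,c_y,c_w$ and $c_x-c_y=r_d-r_q$. By (10), $F_1$ and $G_1$ have degree at most one, with slopes fixed by the machine.

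With $\Sigma=x_2+y_2+w_2$, the $s^0$ terms of (9) are

$$\begin{aligned}
\partial x_2+\Sigma&=-y_1w_1-r_dx_1+f_{d,0},\\
\partial y_2+\Sigma&=-x_1w_1-r_qy_1+f_{q,0},\\
\partial w_2+\Sigma&=-x_1y_1-F_0y_1-G_0x_1-F_1-G_1-\mu w_1+f_m.
\end{aligned}$$

Each right side is $h^2$ plus a polynomial of degree at most one whose slope is fixed by the machine. Taking the sum and the differences of these equations proves property 2 for $k=2$.

The first equation minus the second has a right side of slope

$$(r_d-r_q)(g_d+g_q)+k_d-k_q=\Gamma.$$

This proves property 3.

For $k\ge3$, the vector $(x_k,y_k,w_k)$ is found by inverting $\partial+(k-1)I+N$. The matrix $(k-1)I+N$ is invertible, so this does not raise the degree. By induction the right side has degree at most $k$, and its $\Lambda^k$ coefficient involves only $g_d,g_q$ and earlier top coefficients. In (10), the coefficients of index $k\ge1$ are found by inverting $\partial+k$, which does not raise the degree either. This completes the induction. ∎

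Give the monomial $s^k\Lambda^m$ the *weight* $m-k$, and put $z=s\Lambda$. If a series has weight at most $d$, its part of weight $d$ is $\Lambda^d$ times a formal Laurent series in $z$. These leading parts multiply. The derivative in $t$ has weight at most $d+1$, and its part of that weight is $\Lambda^{d+1}$ times the $z$-derivative of the Laurent series.

By Lemma 4, the leading parts of $x,y,w$ are $\Lambda\xi(z),\Lambda\eta(z),\Lambda\zeta(z)$. The series $\xi,\eta,\zeta$ begin with $1/z$ and *are the same for all steady states of the machine*. The terms of weight two in (9) give

$$\xi'=-\eta\zeta,\qquad\eta'=-\xi\zeta,\qquad\zeta'=-\xi\eta-g_d\eta-g_q\xi. \tag{11}$$

This system has the first integrals

$$\xi^2-\eta^2=\Gamma,\qquad \zeta^2=\xi^2+2g_d\xi+2g_q\eta+c_0, \tag{12}$$

with some constant $c_0$. The value $\Gamma$ follows from $\xi+\eta=2/z+\cdots$ and $\xi-\eta=\Gamma z/2+\cdots$.

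### D. Comparison of two steady states

The next lemma concerns the linearization of (11).

**Lemma 5.** *Let formal power series $X,Y,Z$ in $z$ and constants $c_F,c_G,\varepsilon$ satisfy*

$$\begin{aligned}
X'&=-\eta Z-\zeta Y+\varepsilon,\\
Y'&=-\xi Z-\zeta X+\varepsilon,\\
Z'&=-(\eta+g_q)X-(\xi+g_d)Y-c_F\eta-c_G\xi+\varepsilon.
\end{aligned} \tag{13}$$

*Suppose that (a) $X=0$ and $c_F=0$, or (b) $Y=0$ and $c_G=0$, or (c) $Z=0$. Then $X,Y,Z,c_F,c_G,\varepsilon$ all vanish.*

*Proof.* The $z^{-1}$ terms give $X(0)=Y(0)=-Z(0)=-(c_F+c_G)/2$. So $c_F+c_G=0$ in every case.

By (12), $\mathcal K=\mathbb C(\xi,\eta,\zeta)$ is an algebraic function field of one variable. Since $\Gamma\ne0$, we have $\eta\notin\mathbb C(\xi)$.

Moreover, $\xi-\eta$ *is not the derivative of an element of* $\mathcal K$. Indeed, if $R'=\xi-\eta$ with $R\in\mathcal K$, then

$$dR=-\frac{(\xi-\eta)\,d\xi}{\eta\zeta}.$$

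The conic in (12) has a point at infinity where $\eta/\xi=-1$. At a place of $\mathcal K$ above this point, $\xi$ has a pole and $\zeta/\xi=\pm1$. There $dR$ is $\pm2\,d\xi/\xi$ to leading order and has a nonzero residue. An exact differential has no residues.

*Case (a).* Here $c_G=0$ and $\eta Z+\zeta Y=\varepsilon$. Differentiating this relation gives

$$-2\xi\zeta Z-(2\xi\eta+2g_d\eta+g_q\xi)Y+\varepsilon(\eta+\zeta)=0.$$

Multiply by $\eta$, eliminate $Z$ and use (12). The result is

$$\big[3g_q\xi\eta+2g_d\xi^2+2(c_0+\Gamma)\xi+2g_d\Gamma\big]Y=\varepsilon(2\xi\zeta-\eta^2-\eta\zeta).$$

The bracket is nonzero, because $g_q\ne0$ and $\eta\notin\mathbb C(\xi)$. So $Y\in\mathcal K$. But (11) and (13) give $(\eta Y)'=-\varepsilon(\xi-\eta)$. Hence $\varepsilon=0$, and then $Y=Z=0$.

*Case (b).* Exchange $(\xi,X,g_d,c_F)$ with $(\eta,Y,g_q,c_G)$. This preserves (11) and (13), and changes only the constants in (12), with $\Gamma$ replaced by $-\Gamma$. Case (a) then applies.

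*Case (c).* Both $X-Y$ and $\xi-\eta$ solve $f'=\zeta f$. Together with the last equation of (13), this gives

$$X-Y=\lambda(\xi-\eta),\qquad(\eta+g_q)X+(\xi+g_d)Y=\varepsilon+c_F(\xi-\eta)$$

for a constant $\lambda$. The determinant $\xi+\eta+g_d+g_q$ is nonzero, so $X,Y\in\mathcal K$. Now

$$\big((\xi-\eta)(X+Y)\big)'=2\varepsilon(\xi-\eta),$$

so $\varepsilon=0$. The product on the left is then constant, and it vanishes at $z=0$. Thus $X+Y=0$.

The second relation reduces to $\lambda(\eta-\xi+g_q-g_d)=2c_F$. Since $\xi-\eta$ is not constant, $\lambda=c_F=0$. ∎

**Proof of Theorem 1.**

*Step 1: reduction to three cases.* By analyticity, the shared variable agrees for all real $t$. Let $\Delta$ denote the difference between the two solutions.

If $v$ is shared, then so is $i_d$. If $i_d$ is shared, then $\Delta a=\Delta\varphi$, and (5) gives $\Delta\dot\varphi=-\alpha_d\Delta\varphi$. If $a$ is shared, then $\Delta\dot\varphi=-\beta_d\Delta\varphi$. In either event $\Delta\varphi=0$, because it is bounded on the real line. The q axis is treated in the same way. So one of the following holds:

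- (a) $a$ and $\varphi$ are shared;
- (b) $b$ and $\psi$ are shared;
- (c) $\omega$ is shared.

Take the solution with the smaller radius of convergence, and a singular point $t_0$ on its circle of convergence. By Lemma 3 the shared variable is unbounded at $t_0$. So the other solution has the same radius and is also singular at $t_0$. Normalize each solution by its own constants, $(A,B,W)$ and $(\tilde A,\tilde B,\tilde W)$. These agree up to signs. In cases (a), (b), (c) we have $\tilde A=A$, $\tilde B=B$, $\tilde W=W$, respectively.

*Step 2: the leading terms of the difference vanish.* Put $X=x-\tilde x$, $Y=y-\tilde y$, $Z=w-\tilde w$, and let a bar denote the mean of the two solutions. From (9),

$$\begin{aligned}
\dot X&=-\bar yZ-\bar wY-r_dX+\Delta f_d,\\
\dot Y&=-\bar xZ-\bar wX-r_qY+\Delta f_q,\\
\dot Z&=-(\bar y+\bar G)X-(\bar x+\bar F)Y-\bar y\,\Delta F-\bar x\,\Delta G-\mu Z+\Delta f_m.
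\end{aligned} \tag{14}$$

With $U_d=u/A-\tilde u/\tilde A$ and $U_q=u/B-\tilde u/\tilde B$, equation (10) gives

$$\begin{aligned}
\Delta\dot F&=g_dX-\beta_d\Delta F, & \Delta\dot f_d&=k_dX+l_d\Delta F+\dot U_d,\\
\Delta\dot G&=g_qY-\beta_q\Delta G, & \Delta\dot f_q&=k_qY+l_q\Delta G+\dot U_q.
\end{aligned} \tag{15}$$

In the three cases we have $X=\Delta F=0$, or $Y=\Delta G=0$, or $Z=0$.

By Lemma 4, the series $X,Y,Z$ have weight at most $0$ and contain no negative powers of $s$. The $s^0$ coefficients of $\Delta F,\Delta G,\Delta f_d,\Delta f_q$ are constants $c_F,c_G,\varepsilon_d,\varepsilon_q$. Their remaining terms have weight at most $-1$, by (15), since termwise integration lowers weights by at least one. Put $\varepsilon_m=\Delta f_m$.

The terms of weight one in (14) show that the weight zero parts of $X,Y,Z$ satisfy (13) with $\varepsilon=0$. By Lemma 5 these parts vanish, and $c_F=c_G=0$. Thus $X,Y,Z$ have weight at most $-1$, and (15) shows that $\Delta F,\Delta G$ have weight at most $-2$.

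The weight $-1$ parts of $X,Y,Z$ are $\Lambda^{-1}$ times power series in $z$ without constant term. The terms of weight zero in (14) show that these series satisfy (13) with $c_F=c_G=0$, and with $\varepsilon_d,\varepsilon_q,\varepsilon_m$ in place of the three copies of $\varepsilon$. The $z^0$ terms show that each of these three constants equals the sum of the linear coefficients of the three series. So they are equal, and Lemma 5 applies again. Therefore

$$\varepsilon_d=\varepsilon_q=\varepsilon_m=0,$$

and $X,Y,Z$ have weight at most $-2$.

*Step 3: the supplies agree up to sign.* By definition $f_q=-(r_q\kappa/p_q)G+u/B$. So $\varepsilon_q=c_G=0$ gives $U_q(t_0)=0$. Now $BU_q=u\mp\tilde u$ is a real sinusoid. A nonzero real sinusoid has only real zeros, and $t_0$ is not real. Hence $U_q\equiv0$. It follows that

$$\tilde u=\frac{\tilde B}Bu,\qquad U_d=\Big(1-\frac{\tilde W}W\Big)\frac uA.$$

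The series $X,Y,Z$ begin at order $s^2$, with a constant coefficient vector $\mathbf c$. The $s^1$ terms of (14) give $(2I+N)\mathbf c=(\dot U_d(t_0),0,0)^{\mathsf T}$. Thus

$$\mathbf c=\tfrac14\dot U_d(t_0)\,(3,-1,-1)^{\mathsf T}.$$

One of $X,Y,Z$ vanishes identically, so $\dot U_d(t_0)=0$. Since $t_0$ is not real, $\dot u(t_0)\ne0$. Hence $\tilde W=W$ and $U_d\equiv0$. The equality $\varepsilon_m=0$ now gives $\tilde T_l=T_l$.

*Step 4: the difference is zero.* The linear system (14), (15) is now homogeneous. Suppose that $X,Y,Z$ have no terms below $s^k$, where $k\ge2$. Then $\Delta F,\Delta G,\Delta f_d,\Delta f_q$ have none below $s^{k+1}$. The $s^k$ coefficients of $X,Y,Z$ are therefore annihilated by $\partial+kI+N$. They are polynomials and $kI+N$ is invertible, so they vanish.

By induction, the vector $\mathbf d$ of all seven differences is $O(|s|^k)$ for every $k$. It also satisfies $\|\dot{\mathbf d}\|\le K\|\mathbf d\|/|s|$. Gronwall's inequality gives $\|\mathbf d(s_1)\|\le|s_1/s|^K\|\mathbf d(s)\|$ for $|s|<|s_1|$ on the radius. Letting $s\to0$ shows that $\mathbf d=0$ there, and hence for all real $t$ by analytic continuation.

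Undoing the normalization gives $\tilde\omega=\omega$. It also shows that $\tilde u$ and the electrical variables of $\tilde{\mathbf x}$ equal $u$ and those of $\mathbf x$, multiplied by the common sign $\tilde A/A=\tilde B/B$. In cases (a) and (b) this sign is $+1$. ∎

Some condition on the load is necessary. Choose $C$ so that $\omega_0=D_d(\Omega)$ is real, and take the negative load $T_l=-B_m\omega_0$. Then $a=u/\omega_0$, $b=0$, $\omega=\omega_0$ gives a steady state for every amplitude and phase of $u$. Neither $b$ nor $\omega$ distinguishes these states.

### E. Limit cycles and bifurcation diagrams

Assume (H) throughout this subsection. By (2), every period of $\mathbf x$ is a period of $u$. So a periodic steady state has minimal period $nT$ for an integer $n$. Call it *symmetric* if $\mathbf x(t+nT/2)=S\mathbf x(t)$. By (2) this requires $u(t+nT/2)=-u(t)$, so $n$ is odd.

**Corollary 1.** *If one state variable of a steady state is periodic, then the whole state is periodic. If its minimal period is $nT$, the variables have the following minimal periods.*

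| Cycle | $\lambda_{ds},\lambda_{qs},i_{ds},i_{qs},V_c$ | $\omega_r$ |
|---|---|---|
| symmetric | $nT$ | $nT/2$ |
| not symmetric | $nT$ | $nT$ |

*A symmetric cycle with $n=1$ exists at every voltage, frequency and load.*

*Proof.* Let $\tau>0$ be a period of the variable. Apply Theorem 1 to $\mathbf x(t)$ and $\mathbf x(t+\tau)$. For an electrical variable, $\tau$ is a period of $\mathbf x$. For the speed, either this holds, or $\mathbf x(t+\tau)=S\mathbf x(t)$ and $u(t+\tau)=-u(t)$. In the latter case $2\tau$ is a period of $\mathbf x$ and $\tau$ is not. So $\tau$ is an odd multiple of $nT/2$, and the cycle is symmetric. Conversely, the speed of a symmetric cycle has period $nT/2$.

For existence, compose the flow from $0$ to $T/2$ with $S$. The square of this map is the Poincaré map. By Proposition 1, its iterates carry every bounded set into one fixed bounded set. A continuous map of $\mathbb R^6$ with this property has a fixed point [19], and the fixed point lies on the required cycle. ∎

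Corollary 1 accounts for the times measured in [1]. At 120 V the electrical variables repeat after 0.02 s and the speed after 0.01 s, which is the symmetric case with $n=1$. At 160 V the times are 0.06 s and 0.03 s, which is the symmetric case with $n=3$.

The labels period-5 and period-2 given to the latter waveforms in [1] are counts of peaks, not periods. Likewise, the labels period-4 and period-5 given to $\lambda_{ds}$ and $i_{ds}$ at 165 V cannot both be periods. The disagreement disappears when the variables are sampled in step with the supply.

**Corollary 2.** *Consider a cycle of minimal period $nT$ and any one of the six variables. For all but finitely many sampling phases in $[0,T)$, its samples taken once per supply period assume exactly $n$ distinct values.*

*Proof.* Call the variable $o$. For $0\le k<l<n$, the function $o(t+kT)-o(t+lT)$ is analytic on the real line. It is not identically zero by Corollary 1, because $(l-k)T$ is neither a multiple of $nT$ nor, for odd $n$, a multiple of $nT/2$. So it has finitely many zeros in $[0,T]$. ∎

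The same agreement extends to chaotic motion.

**Corollary 3.** *Fix the supply, the load and any one state variable $o$. For almost every $(t_1,\dots,t_{13})\in(0,T)^{13}$, the map*

$$\mathbf x(0)\mapsto\big(o(t_1),\dots,o(t_{13})\big)$$

*is a homeomorphism of $\mathcal A$ onto its image. It conjugates the Poincaré map to the map that advances these samples by one supply period. In particular, the two maps have the same periods and the same topological entropy.*

*Proof.* The value $o(t)$ is analytic in $(\mathbf x(0),t)\in\mathbb R^6\times(0,T)$. We use Sontag's theorem [7, Theorem 2]. For an analytic family of functions of $t$ with $r$ parameters, it states that almost every choice of $2r+1$ instants separates all members of the family that are different functions.

Take $r=6$. By Theorem 1, distinct points of $\mathcal A$ give different functions $o$. The alternative $\tilde u=-u$ is excluded because the supply is fixed. So the map is injective and continuous on the compact set $\mathcal A$. The conjugacy follows from the periodicity of the supply. ∎

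## IV. Conclusion

The participation of the state variables in the steady motion of the capacitor run motor has been determined exactly. Under (H), each electrical variable carries the entire steady state, and the speed loses only the polarity. The only possible difference between minimal periods is the factor two for the speed on a symmetric cycle. Any other disagreement between the periodicities read from different variables comes from counting peaks.

For the designer, one sensor sampled in step with the supply is enough to locate the period-1 range and the periodic windows. A steady state in which that one signal has the supply period corresponds to a true fixed point of the Poincaré map. This holds for unstable cycles too, and so settles the concern raised in [1] about identifying the orbits needed for control of chaos.

The theorem concerns exact steady state waveforms of the model (1)–(5). It gives no bound on sensitivity to noise and does not treat transients. It applies to every subharmonic or chaotic motion of the model, but it does not prove the existence of the particular ones reported in [1]. Whether the three inequalities in (H) can be removed remains open.
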